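\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\et}{\text{\rm\'et}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Rost nilpotence for cubic threefolds and fourfolds]
{Rost nilpotence for cubic threefolds and fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Rost nilpotence principle for the integral Chow motives of smooth cubic
hypersurfaces and of smooth intersections of two quadrics of dimension at most four,
over every field of characteristic zero. In dimension three all homologically trivial
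correspondences on these varieties are nilpotent, both with integral and with finite
coefficients. In every dimension such correspondences act nilpotently on zero-cycles.
\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSect}\bigbreak

\noindent
Let $X$ be a smooth projective variety of dimension $n$ over a field $k$. One says that $X$
satisfies the {\it Rost nilpotence principle} if every correspondence in $\CH_{n}(X\times X)$
which vanishes over some extension of $k$ is nilpotent. When this holds, no direct summand of
the motive of $X$ disappears over a bigger field, and rational idempotents lift to $k$.
Rost~\cite{Ro98} discovered the principle for quadrics. Chernousov, Gille and
Merkurjev~\cite{ChGiMe05} proved it for projective homogeneous varieties, and Gille and
Vishik~\cite{GiVi18} carried their theorem over to all generically constant coherent theories.
These proofs rest on the fact that the motive of a homogeneous variety breaks into smaller
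pieces of the same kind as soon as there is a rational point. Nothing similar is available
for a hypersurface of degree three.

\smallbreak

For surfaces in characteristic zero the principle is due to Gille~\cite{Gi10,Gi14}.
In dimension three it has been proved for varieties birational to toric models by
Gille~\cite{Gi18}, for birationally ruled varieties by Rosenschon and Sawant~\cite{RoSa18},
for varieties whose zero-cycles are universally supported on a surface by Diaz~\cite{Di19},
and for varieties whose birational motive is a retract of a sum of birational motives of
surfaces by Kumallagov~\cite{Ku26}. The general cubic threefold does not satisfy Diaz's
hypothesis. Indeed, by Voisin~\cite{Vo17} a very general complex cubic threefold satisfying it
would have an integral decomposition of the diagonal, and Engel, de~Gaay Fortman and
Schreieder~\cite{EGS25} have shown that it has none.

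\smallbreak

We prove here that in characteristic zero {\it the Rost nilpotence principle holds for all
smooth cubic hypersurfaces and all smooth intersections of two quadrics of dimension at most
four}. More generally it holds for every smooth projective variety of dimension at most four
which is stably birational to a smooth cubic, or to a smooth intersection of two quadrics, of
any dimension $\geq 2$. The nilpotence exponent is bounded by an absolute constant, and the
principle follows for cobordism motives as well. For the threefolds in this class we obtain
more: a correspondence, with integral coefficients or modulo a prime, is nilpotent as soon as
it is homologically trivial. The precise statements are Theorem~\ref{MainThm} and
Corollary~\ref{RNCor}. In higher dimensions we get nilpotence on zero-cycles and on cycles of
small codimension, but not the full principle, see~\ref{LimitsRem}.

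\smallbreak

The main point is the action on zero-cycles, which \'etale cohomology does not control.
We show that a correspondence coming from the Hilbert square $X^{[2]}$ acts on zero-cycles of
degree zero as multiplication by an integer, and that this integer is an intersection number.
Applied to $\alpha+\alpha^{t}$ and $\alpha\circ\alpha^{t}$ this gives a quadratic equation for
the action of any correspondence $\alpha$. The prime $2$ needs extra care, because the parity
of the constant term cannot be read off from a lift to $X^{[2]}$ chosen at random. We construct
a suitable lift by means of Steenrod operations.

\smallbreak

The use of secant lines and of $X^{[2]}$ to study a cubic goes back to Galkin and
Shinder~\cite{GaSh14} and to Voisin~\cite{Vo17}. Voisin applied it to symmetric cycles in order
to compare cohomological and Chow theoretic decompositions of the diagonal, see also
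Mboro~\cite{Mb16} and Shen~\cite{Sh19}, and her argument is the closest predecessor of ours.
The connection between Hilbert squares and Steenrod operations appears in the work of
Vishik~\cite{Vi07} and Totaro~\cite{To16}. The passage from zero-cycles to the whole motive
follows ideas of~\cite{Gi18,RoSa18,Di19,Ku26}.

\bigbreak

\section{Homologically trivial correspondences}
\label{CorrSect}\bigbreak

\begin{emptythm}
\label{NotationSubSect}
{\bf Notations and conventions.}
All fields have characteristic zero. For a scheme $X$ over $k$ and an extension $L\supseteq k$
we write $X_{L}$ for the base change, and $\overline{X}$ for the base change to an algebraic
closure. Chow groups have integral coefficients, $\Ch^{\ast}:=\CH^{\ast}/2$, and for projective
$X$ the subgroup of $\CH_{0}(X)$ of classes of degree zero is denoted by $A_{0}(X)$.
An intersection of two quadrics is always a complete intersection.

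\smallbreak

Let $X,Y$ be smooth and projective, with $X$ of pure dimension $n$. A {\it correspondence}
$\alpha:X\rightsquigarrow Y$ is an element of $\CH_{n}(X\times Y)$. It induces maps
$\alpha_{\ast}:\CH_{i}(X_{L})\too\CH_{i}(Y_{L})$ for all $i$ and all $L\supseteq k$. We write
$\End(X)$ for the ring of correspondences $X\rightsquigarrow X$. Powers in this ring are taken
with respect to composition, its unit is the diagonal $\Delta$, and $\alpha^{t}$ is the
transpose of $\alpha$.
\end{emptythm}

\begin{emptythm}
\label{GenericSubSect}
{\bf The generic point.}
Let $X$ be integral with function field $K$, and let $\eta\in X(K)$ be the generic point.
For $\alpha:X\rightsquigarrow Y$ the class $\alpha_{\ast}(\eta)\in\CH_{0}(Y_{K})$ is the
restriction of $\alpha$ to the generic fiber of $X\times Y\too X$. If it vanishes, then by
localization $\alpha$ is supported on $D\times Y$ for a closed subset $D\neq X$. Since
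zero-cycles can be moved off $D$, it follows that $\alpha_{\ast}$ is zero on $\CH_{0}(X_{L})$
for all $L\supseteq k$.

\smallbreak

A well known consequence is the following. If $X$ and $Y$ are stably birational, there are
$f:X\rightsquigarrow Y$ and $g:Y\rightsquigarrow X$ such that $g\circ f$ acts as the identity on
$\CH_{0}(X)$, see~\cite[Ex.\ 16.1.11]{INT}.
\end{emptythm}

\begin{emptythm}
\label{HomTrivDef}
{\bf Definition.}
Let $Y$ be smooth and projective and let $p$ be a prime. We denote by
$\cl_{p}(z)\in H^{\ast}_{\et}(\overline{Y},\Z_{p})$ the cycle class of $z\in\CH^{\ast}(Y)$,
suppressing twists. We call $z$ {\it homologically trivial} if $\cl_{p}(z)=0$ for all $p$.
We call it {\it homologically trivial modulo~$p$} if $\cl_{p}(z)$ is divisible by $p$, or
equivalently if the class of $z$ in $H^{\ast}_{\et}(\overline{Y},\Z/p)$ is zero.

\smallbreak

Both properties are insensitive to extensions of the base field. For correspondences they are
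preserved by transposition and by composition with arbitrary correspondences. A class which
vanishes over some extension of $k$ is homologically trivial, and by specialization and transfer
it is also torsion.

\medbreak

The next lemma is essentially contained in~\cite{Gi14,RoSa18}.
\end{emptythm}

\begin{emptythm}
\label{SmallCodimLem}
{\bf Lemma.}
{\it
Let $Y$ be smooth, projective and equidimensional, and $\delta\in\End(Y)$.
\begin{itemize}
\item[(i)]
If $\delta$ is homologically trivial, then $\delta^{2}$ acts as zero on $\CH^{i}(Y)$
for $i\leq 1$.

\item[(ii)]
If $\delta$ is homologically trivial and torsion, then $\delta^{5}$ acts as zero on
$\CH^{2}(Y)$.

\item[(iii)]
If $\delta$ is homologically trivial modulo $p$, then $\delta^{3}$ acts as zero on
$\CH^{i}(Y)/p$ for $i\leq 1$.
\end{itemize}
}

\begin{proof}
The assertions on $\CH^{0}$ are clear. For (i) recall that $\Pic(Y)$ injects into
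$\Pic(\overline{Y})$. The correspondence $\delta$ maps $\Pic(\overline{Y})$ into
$\Pic^{0}(\overline{Y})$. On this abelian variety it induces an endomorphism which kills all
torsion points, and which is therefore zero.

\smallbreak

The Hochschild--Serre spectral sequence gives a filtration of
$H^{m}_{\et}(Y,\mu_{N}^{\otimes r})$ with $m+1$ graded pieces. Correspondences respect it, and
they act on the graded pieces through their action on $H^{\ast}_{\et}(\overline{Y},\Z/N)$,
cf.~\cite[Sect.\ 3]{RoSa18}. So if the class of $\delta$ in
$H^{\ast}_{\et}(\overline{Y}\times\overline{Y},\Z/N)$ vanishes, then $\delta^{m+1}$ kills
$H^{m}_{\et}(Y,\mu_{N}^{\otimes r})$. As $\Pic(Y)/p$ injects into $H^{2}_{\et}(Y,\mu_{p})$
this proves (iii).

\smallbreak

For (ii) let $N\delta=0$ with $N\geq 1$. Then $\delta$ maps $\CH^{2}(Y)$ into its $N$-torsion
subgroup. This subgroup is a quotient of the motivic cohomology group $H^{3}(Y,\Z/N(2))$, which
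injects into $H^{3}_{\et}(Y,\mu_{N}^{\otimes 2})$ by the Merkurjev--Suslin theorem,
see~\cite{MeSu82,SuVo00}. Both maps commute with correspondences, so $\delta^{4}$ kills the
$N$-torsion of $\CH^{2}(Y)$.
\end{proof}
\end{emptythm}

\bigbreak

\section{The Hilbert square}
\label{HilbSect}\bigbreak

\begin{emptythm}
\label{HilbSubSect}
{\bf Correspondences coming from the Hilbert square.}
In this section $X$ is a smooth, projective and geometrically integral $k$-variety of dimension
$n\geq 2$. Let $b:B\too X\times X$ be the blow-up of the diagonal, $j:E\hookrightarrow B$ the
exceptional divisor, and $\pi:E\too X$ the projection. The group $G=\Z/2$ acts on $B$ by
exchanging the factors. It acts trivially on $E$, and by $-1$ on the normal bundle of $E$.
The quotient $H:=B/G$ is the Hilbert scheme of subschemes of length two of $X$, which is smooth
and projective of dimension $2n$.

\smallbreak

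The quotient map $q:B\too H$ is flat of degree two and ramified along $E$. Hence
$$
q_{\ast}q^{\ast}=2\, ,\qquad q^{\ast}q_{\ast}=1+\tau_{\ast}\, ,\qquad
q^{\ast}q_{\ast}j_{\ast}=2j_{\ast}\, ,
$$
where $\tau$ is the generator of $G$. We define
$$
\Phi:=b_{\ast}q^{\ast}\, :\;\CH^{n}(H)\,\too\,\End(X)\, .
$$
Since $b_{\ast}b^{\ast}=\id$ we have for all $\alpha\in\End(X)$
\begin{equation}
\label{TraceEq}
\alpha+\alpha^{t}\, =\,\Phi(q_{\ast}b^{\ast}\alpha)\, .
\end{equation}
We need a similar expression for the product of a correspondence with its transpose.
\end{emptythm}

\begin{emptythm}
\label{SteenrodSubSect}
{\bf Equivariant Chow groups and Steenrod operations.}
We recall some facts from~\cite{EdGr98} and~\cite{Bro03}. The equivariant Chow rings
$\CH^{\ast}_{G}(V)$ of smooth quasi-projective $G$-varieties have pull-backs, projective
push-forwards, Chern classes and localization sequences, all compatible with the forgetful map
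$\CH^{\ast}_{G}(V)\too\CH^{\ast}(V)$. For a free action $\CH^{\ast}_{G}(V)=\CH^{\ast}(V/G)$.
For the trivial action $\CH^{\ast}_{G}(V)=\CH^{\ast}(V)[t]/(2t)$, where $t$ is the first Chern
class of the sign character, and the forgetful map sends $t$ to $0$.

\smallbreak

Let $T$ be smooth and projective and let $z$ be a cycle of codimension $r$ on $T$. The invariant
cycle $z\times z$ defines a class $P(z)\in\CH^{2r}_{G}(T\times T)$. Its pull-back to the diagonal
is, modulo $2$,
\begin{equation}
\label{SteenrodDefEq}
\sum_{i=0}^{r}S^{i}(z)\, t^{r-i}\;\in\;\Ch^{\ast}(T)[t]\, ,
\end{equation}
where $S^{i}:\Ch^{r}\too\Ch^{r+i}$ are the Steenrod operations. The total operation
$S=\sum S^{i}$ is a ring homomorphism which commutes with pull-backs. For a morphism
$f:V\too T$ of smooth projective varieties one has
\begin{equation}
\label{RREq}
S(f_{\ast}x)\, =\, f_{\ast}\big(S(x)\cdot c(f^{\ast}T_{T}-T_{V})\big)\, ,
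\end{equation}
with $c$ the total Chern class. The Steenrod squares on $H^{\ast}_{\et}(\overline{T},\Z/2)$
obey the same formula, and $\Ch^{\ast}(T)$ is generated by the classes $f_{\ast}(1)$. So the
cycle map carries $S^{i}$ to $Sq^{2i}$. In particular, if $z$ is homologically trivial
modulo $2$, then so is every integral lift of $S^{i}(z)$.
\end{emptythm}

\begin{emptythm}
\label{NormLem}
{\bf Lemma.}
{\it
Let $\alpha\in\End(X)$ be homologically trivial modulo $2$, and set $\beta=\alpha^{2}$.
Then there are $\gamma\in\CH^{n}(H)$ and an even integer $m$ such that
$$
\beta\circ\beta^{t}\, =\,\Phi(\gamma)+m\Delta\, ,
$$
and such that $\deg(\gamma_{L}\cdot\omega)$ is even for all $L\supseteq k$ and all
$\omega\in\CH_{n}(H_{L})$.
}

\begin{proof}
Choose a cycle representing $\beta$. Let $G$ act on $X\times B$ through the second factor,
and consider the equivariant morphism
$$
g\, :\; X\times B\,\too\, (X\times X)\times (X\times X)\, ,\qquad
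(x,y)\,\longmapsto\,\big( (x,y_{1}),(x,y_{2})\big)\, ,
$$
where $b(y)=(y_{1},y_{2})$. We set
$$
\Pi\, :=\;\pr_{B\,\ast}\, g^{\ast}P(\beta)\;\in\;\CH^{n}_{G}(B)\, .
$$
We have $\beta\circ\beta^{t}=\pr_{23\,\ast}(\pr_{12}^{\ast}\beta\cdot\pr_{13}^{\ast}\beta)$.
By base change the image of $\Pi$ in $\CH^{n}(B)$ is therefore $b^{\ast}(\beta\circ\beta^{t})$.

\smallbreak

The action on $B\setminus E$ is free, with quotient an open subset of $H$. By localization we
can write
\begin{equation}
\label{LocEq}
\Pi\, =\, q^{\ast}\gamma_{0}+j_{\ast}w\qquad\mbox{with}\quad
\gamma_{0}\in\CH^{n}(H)\, ,\;\; w\in\CH^{n-1}_{G}(E)\, .
\end{equation}
Write $w=\sum_{r=0}^{n-1}w_{r}t^{r}$ with $w_{r}\in\CH^{n-1-r}(E)$, and put $w_{n}=0$.
Forgetting the action we get
\begin{equation}
\label{ForgetEq}
b^{\ast}(\beta\circ\beta^{t})\, =\, q^{\ast}\gamma_{0}+j_{\ast}w_{0}\, .
\end{equation}

\smallbreak

We compute $w_{0}$ modulo $2$ by restricting~(\ref{LocEq}) to $E$. The restriction of $g$ to
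$X\times E$ is $\id\times\pi$ followed by the diagonal of $X\times X$. Set
$u_{i}:=\pr_{2\,\ast}S^{i}(\beta)\in\Ch^{i}(X)$, and let $e\in\CH^{1}(E)$ be the first Chern
class of the normal bundle of $E$. The equivariant first Chern class of this bundle is $e+t$.
By~(\ref{SteenrodDefEq}) and the self-intersection formula,
$$
\sum_{i=0}^{n}\pi^{\ast}(u_{i})\, t^{n-i}\, =\, (qj)^{\ast}\gamma_{0}+(e+t)\, w
\qquad\mbox{in }\Ch^{\ast}(E)[t]\, .
$$
The first term on the right does not involve $t$. Hence
$\pi^{\ast}u_{n-r}\equiv w_{r-1}+ew_{r}$ modulo $2$ for $1\leq r\leq n$. Multiplying by
$e^{r-1}$ and summing we obtain
\begin{equation}
\label{ParityEq}
w_{0}\,\equiv\,\sum_{r=1}^{n}e^{r-1}\,\pi^{\ast}u_{n-r}\pmod 2\, .
\end{equation}

\smallbreak

Now we use that $\beta$ is a square. By~(\ref{RREq}),
$$
S(\beta)\, =\,\pr_{13\,\ast}\big(\pr_{12}^{\ast}S(\alpha)\cdot\pr_{23}^{\ast}S(\alpha)\cdot
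\pr_{2}^{\ast}c(-T_{X})\big)\, .
$$
Replace both factors $S(\alpha)$ on the right by an integral lift. The $2$-adic cycle class of
such a lift is divisible by $2$, see~\ref{SteenrodSubSect}. So each $S^{i}(\beta)$, and then
each $u_{i}$, has an integral lift whose $2$-adic class is divisible by $4$.
By~(\ref{ParityEq}) we can write $w_{0}=w'+2w''$ in $\CH^{n-1}(E)$ with $\cl_{2}(w')$ divisible
by $4$. Set $\gamma:=\gamma_{0}+q_{\ast}j_{\ast}w''$. Then~(\ref{ForgetEq}) becomes
\begin{equation}
\label{FinalLiftEq}
b^{\ast}(\beta\circ\beta^{t})\, =\, q^{\ast}\gamma+j_{\ast}w'\, .
\end{equation}

Applying $b_{\ast}$ gives $\beta\circ\beta^{t}=\Phi(\gamma)+m\Delta$, where
$m=\pi_{\ast}w'\in\CH^{0}(X)=\Z$ is divisible by $4$. Since $\cl_{2}(\beta\circ\beta^{t})$ is
divisible by $4$ as well, (\ref{FinalLiftEq}) shows that the same is true for the classes of
$q^{\ast}\gamma$ and of $2\gamma=q_{\ast}q^{\ast}\gamma$. Therefore
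$2\deg(\gamma_{L}\cdot\omega)$ is divisible by $4$ for all $\omega$.
\end{proof}
\end{emptythm}

\bigbreak

\section{Secant relations}
\label{SecantSect}\bigbreak

\begin{emptythm}
\label{SecantDef}
{\bf Definition.}
We keep the notation of~\ref{HilbSubSect}. Let $K=k(X)$ and let $\eta\in X(K)$ be the generic
point. A point $\xi$ of $H$ with values in a field $M$ is a subscheme of length two of $X_{M}$,
and so has a class $[\xi]\in\CH_{0}(X_{M})$. We denote by $\Sigma\subset H_{K}$ the variety of
subschemes which contain $\eta$. It is smooth and integral of dimension $n$, since $q$
identifies it with the generic fiber of $\pr_{1}\circ\, b:B\too X$.

\smallbreak

Let $Z\subset H_{K}$ be a closed integral subscheme of dimension $n$ with generic point $\xi$.
We call $Z$ {\it special} if there are $r\in\Z$ and $c\in\CH_{0}(X)$ such that
$$
[\xi]\, =\, r\,\eta+c\qquad\mbox{in }\CH_{0}(X_{K(Z)})\, .
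$$
We say that $X$ {\it has a secant relation} if
\begin{equation}
\label{SecantEq}
[\Sigma]\, =\,\sigma_{K}+\sum_{i}m_{i}\, [Z_{i}]\qquad\mbox{in }\CH_{n}(H_{K})
\end{equation}
for some $\sigma\in\CH_{n}(H)$, some integers $m_{i}$ and some special $Z_{i}$.
\end{emptythm}

\begin{emptythm}
\label{ScalarLem}
{\bf Lemma.}
{\it
Assume that $X$ has a secant relation. Then there is $\omega\in\CH_{n}(H_{K})$ such that for all
$\gamma\in\CH^{n}(H)$ the correspondence $\Phi(\gamma)$ acts on $A_{0}(X)$ as multiplication by
$\deg(\gamma_{K}\cdot\omega)$.
}

\begin{proof}
The universal subscheme is a correspondence $H\rightsquigarrow X$. Let $\kappa$ be its action on
zero-cycles, so that $\kappa(\xi)=[\xi]$ for a rational point $\xi$. We
multiply~(\ref{SecantEq}) by $\gamma_{K}$ and apply $\kappa$ to each term.

\smallbreak

Let $s:\Sigma\hookrightarrow H_{K}$ be the inclusion and let $\rho:\Sigma\too X_{K}$ be induced
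by $\pr_{2}\circ\, b$. Restricting $b_{\ast}q^{\ast}\gamma$ to the generic fiber of $\pr_{1}$ we
see that $\Phi(\gamma)_{\ast}(\eta)=\rho_{\ast}s^{\ast}\gamma_{K}$. A point $\xi$ of $\Sigma$
has class $\eta+\rho(\xi)$. Therefore
$$
\kappa\big(\gamma_{K}\cdot [\Sigma]\big)\, =\,
\deg\big(\gamma_{K}\cdot [\Sigma]\big)\,\eta+\Phi(\gamma)_{\ast}(\eta)\, .
$$

Let $r_{i}\eta+c_{i}$ be the class of the generic point of $Z_{i}$, and let
$f_{i}:\widetilde{Z}_{i}\too Z_{i}\subset H_{K}$ be a resolution of singularities. The pull-back
of the universal subscheme along $f_{i}$ and the cycle
$\widetilde{Z}_{i}\times (r_{i}\eta+c_{i})$ are correspondences
$\widetilde{Z}_{i}\rightsquigarrow X_{K}$ which agree at the generic point.
By~\ref{GenericSubSect} they have the same effect on the zero-cycle $f_{i}^{\ast}\gamma_{K}$.
This means that
$$
\kappa\big(\gamma_{K}\cdot [Z_{i}]\big)\, =\,
\deg\big(\gamma_{K}\cdot [Z_{i}]\big)\, (r_{i}\eta+c_{i})\, .
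$$

Finally, $\kappa(\gamma_{K}\cdot\sigma_{K})$ comes from $\CH_{0}(X)$. With
$\omega:=\sum_{i}m_{i}r_{i}[Z_{i}]-[\Sigma]$ we conclude that
$$
\Phi(\gamma)_{\ast}(\eta)\, =\,\deg(\gamma_{K}\cdot\omega)\,\eta+c_{K}
$$
for some $c\in\CH_{0}(X)$. By~\ref{GenericSubSect} the correspondence
$\Phi(\gamma)-\deg(\gamma_{K}\cdot\omega)\Delta-X\times c$ acts trivially on $\CH_{0}(X)$.
As $X\times c$ kills $A_{0}(X)$, the lemma follows.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{SchubertSubSect}
{\bf Pulling back a Schubert variety.}
Assume that $X$ is embedded in $\PP=\PP^{n+d}$ with $d\geq 1$. A subscheme $\xi$ of length two
spans a line $\langle\xi\rangle$, and this defines a morphism $\lambda:H\too\Gr$ to the
Grassmannian of lines in $\PP$. Let $\Lambda\subset\PP_{K}$ be a linear subspace of dimension
$d-1$ which contains $\eta$. The lines meeting $\Lambda$ form a Schubert variety
$\Omega\subset\Gr_{K}$ of codimension $n$, whose class is defined over~$k$. Hence
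$\lambda^{\ast}[\Omega]=\sigma_{K}$ for some $\sigma\in\CH_{n}(H)$. On the other hand the refined
pull-back of~\cite[Sect.\ 8.1]{INT} represents this class by an $n$-cycle on
$\lambda^{-1}(\Omega)$, a closed subset which contains $\Sigma$.

\smallbreak

The generic point of $\Sigma$ is $\{\eta,y\}$, where $y$ is the generic point of $X_{K}$.
Let $l$ be the line through $\eta$ and $y$, and suppose that
\begin{equation}
\label{TransvEq}
T_{\eta}\PP\, =\, T_{\eta}X\oplus T_{\eta}\Lambda\oplus T_{\eta}l\, .
\end{equation}
Then $l\not\subset\Lambda$, so $\Omega$ is smooth at $l$. Its normal space there is
$T_{\eta}\PP/(T_{\eta}\Lambda+T_{\eta}l)$, the quotient map being evaluation at $\eta$ of a
normal vector field along $l$. Moving the first point of $\{\eta,y\}$ inside $X$ induces the
natural map from $T_{\eta}X$ to this normal space, which is bijective by~(\ref{TransvEq}).
Thus $\lambda$ is transversal to $\Omega$ at the generic point of $\Sigma$. It follows that
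$\Sigma$ is an irreducible component of $\lambda^{-1}(\Omega)$, and that it occurs in our
$n$-cycle with multiplicity one.

\smallbreak

So in order to get a secant relation it suffices to find $\Lambda$ satisfying~(\ref{TransvEq}),
such that every $n$-dimensional closed integral subscheme $Z\neq\Sigma$ of $\lambda^{-1}(\Omega)$
is special or defined over $k$. Note that the generic point of such a $Z$ is a subscheme which
does not contain $\eta$.
\end{emptythm}

\begin{emptythm}
\label{SecantThm}
{\bf Theorem.}
{\it
The following varieties of dimension $n\geq 2$ have a secant relation:
\begin{itemize}
\item[(i)] smooth cubic hypersurfaces;
\item[(ii)] smooth intersections of two quadrics with a rational point.
\end{itemize}
}

\begin{proof}
We use~\ref{SchubertSubSect}. In both cases $\xi$ denotes the generic point of a subscheme
$Z\neq\Sigma$ as above, and $M=K(Z)$.

\smallbreak

(i) Take $\Lambda=\{\eta\}$. Condition~(\ref{TransvEq}) holds because $X_{K}$ is not contained in
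its tangent hyperplane at $\eta$. The line $\langle\xi\rangle$ passes through $\eta$. If it lies
on $X_{M}$, then $[\xi]=2\eta$. If it does not, then it meets $X_{M}$ in a scheme of length
three, which must be the disjoint union of $\xi$ and $\eta$. In this case $[\xi]=h^{n}-\eta$,
where $h\in\CH^{1}(X)$ is the hyperplane class. In both cases $Z$ is special.

\smallbreak

(ii) Let $X$ be given by $q_{1}=q_{2}=0$, let $b_{1},b_{2}$ be the polar forms of these quadratic
forms, and let $o\in X(k)$. We take for $\Lambda$ the line through $\eta$ and $o$, and we use the
same letters for points and for vectors representing them. As $X$ is smooth, the linear forms
$b_{1}(x,-)$ and $b_{2}(x,-)$ are independent for every point $x$ of $X$. They identify the
normal space of $X$ at $x$ with the affine plane. Since $X$ lies in no hyperplane, the ratio
$$
\big(b_{1}(\eta,o):b_{2}(\eta,o)\big)
$$
is transcendental over $k$, and for the same reason $\big(b_{1}(\eta,y):b_{2}(\eta,y)\big)$ is
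transcendental over $K$. In particular the two ratios are different. They describe the images of
$T_{\eta}\Lambda$ and $T_{\eta}l$ in the normal space at $\eta$, so~(\ref{TransvEq}) holds.

\smallbreak

We have $q_{i}(u\eta+vo)=uv\, b_{i}(\eta,o)$. Hence $\Lambda\cap X_{K}=\{\eta,o\}$, and
$\Lambda$ lies on the quadric
$$
Q\, :\quad b_{2}(\eta,o)\, q_{1}-b_{1}(\eta,o)\, q_{2}\, =\, 0\, .
$$
This is a generic member of the pencil of quadrics containing $X$. It is smooth along $X_{K}$
because $X$ is smooth, and elsewhere by Bertini's theorem.

\smallbreak

If $\xi$ contains $o$, then $Z$ is the variety of all subschemes containing $o$, which is defined
over~$k$. Otherwise $\xi$ is disjoint from $\Lambda$. The line $\langle\xi\rangle$ then meets
$\Lambda$ in a point outside $\xi$. So it meets $Q_{M}$ in a scheme of length at least three,
and therefore lies on $Q_{M}$.

\smallbreak

The quadric $Q_{M}$ has dimension $n+1\geq 3$ and contains a line. By the decomposition of the
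motive of an isotropic quadric~\cite{Ro98} we have $\CH_{1}(Q_{M})\simeq\CH_{0}(Q')$, where $Q'$
is a smooth quadric of dimension $n-1\geq 1$ with a rational point. Thus
$\CH_{1}(Q_{M})\simeq\Z$, and the lines $\langle\xi\rangle$ and $\Lambda_{M}$ have the same class
in this group. We intersect with the Cartier divisor $X_{M}\subset Q_{M}$. The line $\Lambda_{M}$
gives $\eta+o$. The line $\langle\xi\rangle$ gives $[\xi]$: either it meets $X_{M}$ exactly in
$\xi$, or it lies on $X_{M}$ and gives a class of degree two supported on it. Hence
$[\xi]=\eta+o$, and $Z$ is special.
\end{proof}
\end{emptythm}

\bigbreak

\section{Proof of the Rost nilpotence principle for cubics and intersections of two quadrics
of dimension at most four}
\label{ProofSect}\bigbreak

\begin{emptythm}
\label{TypeDef}
{\bf Definition.}
A smooth, projective and geometrically integral $k$-variety $X$ is {\it of secant type} if for
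every $L\supseteq k$ with $X(L)\neq\emptyset$ the variety $X_{L}$ is stably birational to a smooth
cubic hypersurface or to a smooth intersection of two quadrics, of dimension at least two.

\smallbreak

These hypersurfaces and intersections are themselves of secant type, with or without a rational
point, and so are all smooth projective varieties stably birational to them. Their twisted forms
are of secant type as well, because the hyperplane class descends to every field over which there
is a rational point.
\end{emptythm}

\begin{emptythm}
\label{ZeroCycleThm}
{\bf Theorem.}
{\it
Let $X$ be of secant type, of any dimension, and let $\alpha\in\End(X)$ and $L\supseteq k$.
\begin{itemize}
\item[(i)]
If $\alpha$ is homologically trivial, then $\alpha^{7}$ acts as zero on $\CH_{0}(X_{L})$.

\item[(ii)]
If $\alpha$ is homologically trivial modulo $p$, then $\alpha^{5}$ acts as zero on
$\CH_{0}(X_{L})/p$.
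\end{itemize}
}

\begin{proof}
A closed point of $X_{L}$ is the push-forward of a rational point over its residue field, and
correspondences commute with this push-forward. So we may assume that $L=k$ and that $X$ has a
rational point. Then $X$ is stably birational to a variety $Y$ as in Theorem~\ref{SecantThm}; note
that $Y$ has a rational point by the Lang--Nishimura lemma. With $f$ and $g$ as
in~\ref{GenericSubSect}, the correspondences $\alpha^{N}$ and
$g\circ (f\circ\alpha\circ g)^{N}\circ f$ have the same action on $\CH_{0}(X)$. Replacing $X$ by
$Y$ and $\alpha$ by $f\circ\alpha\circ g$ we may thus assume that $X$ has a secant relation.

\smallbreak

Let $A=A_{0}(X)$ in case (i), and $A=A_{0}(X)/p$ in case (ii). We write $\sim$ for equality of the
actions of two correspondences on $A$. Let $\beta$ be $\alpha$ or $\alpha^{2}$. By~(\ref{TraceEq})
and Lemma~\ref{ScalarLem} the sum $\beta+\beta^{t}$ acts on $A_{0}(X)$ as the integer
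$\deg\big( (q_{\ast}b^{\ast}\beta)_{K}\cdot\omega\big)$. Intersection numbers can be computed in
cohomology, so this integer is zero in case (i) and divisible by $p$ in case (ii). Hence
$\beta^{t}\sim-\beta$, and we get
$$
-\alpha^{2}\,\sim\, (\alpha^{2})^{t}\, =\, (\alpha^{t})^{2}\,\sim\,\alpha^{2}\, .
$$
So $2\alpha^{2}\sim 0$. In case (ii) with $p$ odd this gives $\alpha^{2}\sim 0$.

\smallbreak

In the remaining cases $\alpha$ is homologically trivial modulo $2$. Lemmas~\ref{NormLem}
and~\ref{ScalarLem} show that $\alpha^{2}\circ (\alpha^{2})^{t}$ acts on $A_{0}(X)$ as an even
integer $2s$. Therefore $\alpha^{4}\sim 2s\Delta$. In case (ii) with $p=2$ this means
$\alpha^{4}\sim 0$. In case (i) it gives $\alpha^{6}\sim 2s\,\alpha^{2}\sim 0$.

\smallbreak

Finally let $\mu:=\deg\alpha_{\ast}(\eta)$. This is again an intersection number of $\alpha$, so
it is zero in case (i) and divisible by $p$ in case (ii). For every $z\in\CH_{0}(X)$ the class
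$\alpha_{\ast}(z)-\mu z$ lies in $A_{0}(X)$. Hence one more factor $\alpha$ is enough to pass
from $A_{0}(X)$ to $\CH_{0}(X)$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{CodimCor}
{\bf Corollary.}
{\it
Let $X$ be of secant type, of any dimension $n$, and let $\alpha\in\End(X)$ and $L\supseteq k$.
Then $\alpha^{47}$ acts as zero
\begin{itemize}
\item[(i)] on $\CH^{i}(X_{L})$ for $i\leq 3$, if $\alpha$ is homologically trivial and torsion;
\item[(ii)] on $\CH^{i}(X_{L})$ for $i\leq 2$, if $\alpha$ is homologically trivial;
\item[(iii)] on $\CH^{i}(X_{L})/p$ for $i\leq 2$, if $\alpha$ is homologically trivial modulo $p$.
\end{itemize}
}

\begin{proof}
In case (iii) we take all Chow groups modulo $p$. We apply Theorem~\ref{ZeroCycleThm} to
$\alpha^{t}$ and the generic point of $X$. By localization $\alpha^{7}$ is represented by a linear
combination of subvarieties $\Gamma\subset X\times X$ whose images $W=\pr_{2}(\Gamma)$ have
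dimension less than $n$. Let $\widetilde{W}\too W$ be a resolution of singularities. As $\Gamma$
dominates $W$ it lifts birationally to $X\times\widetilde{W}$, and we regard $\widetilde{W}$ as a
fiber of $\widetilde{W}\times\PP^{n-1-\dim W}\too\PP^{n-1-\dim W}$. Let $D$ be the disjoint union
of these products. It is smooth and projective of pure dimension $n-1$, and we have obtained a
factorization
$$
\alpha^{7}\, =\, f\circ v\qquad\mbox{with}\quad v:X\rightsquigarrow D\, ,\;\;
f:D\rightsquigarrow X\, .
$$
Set $\delta:=v\circ\alpha\circ f\in\End(D)$. It inherits the hypothesis made on $\alpha$, and
$$
\alpha^{47}\, =\, (f\circ v\circ\alpha)^{5}\circ f\circ v\, =\, f\circ\delta^{5}\circ v\, .
$$
Now $v_{\ast}$ maps $\CH^{i}(X_{L})$ to $\CH^{i-1}(D_{L})$, and in each of the three cases
$\delta^{5}$ kills the latter group by Lemma~\ref{SmallCodimLem}.
\end{proof}
\end{emptythm}

\begin{emptythm}
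\label{MainThm}
{\bf Theorem.}
{\it
Let $X$ be of secant type and $\alpha\in\End(X)$.
\begin{itemize}
\item[(i)]
If $\dim X\leq 4$ and $\alpha$ is homologically trivial and torsion, then $\alpha^{235}=0$.

\item[(ii)]
If $\dim X\leq 3$ and $\alpha$ is homologically trivial, then $\alpha^{235}=0$.

\item[(iii)]
If $\dim X\leq 3$ and $\alpha$ is homologically trivial modulo $p$, then
$\alpha^{235}\in p\End(X)$.
\end{itemize}
}

\begin{proof}
We use the Rost lemma, which holds for Chow groups with integral coefficients and modulo $p$,
see~\cite[4.2]{GiVi18}. It says that if $\beta\in\End(X)$ acts as zero on the Chow groups of
$X_{k(x)}$ for all points $x\in X$, then $\beta^{1+\dim X}$ acts as zero on the Chow groups of
$X\times X$. Evaluating on the diagonal one gets $\beta^{1+\dim X}=0$.

\smallbreak

Under our assumptions on the dimension, every Chow group of $X_{k(x)}$ is covered either by
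Theorem~\ref{ZeroCycleThm} or by Corollary~\ref{CodimCor}. So the lemma applies to
$\beta=\alpha^{47}$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{RNCor}
{\bf Corollary.}
{\it
Let $X$ be of secant type and of dimension at most four, for instance a smooth cubic threefold or
fourfold, or a smooth intersection of two quadrics in $\PP^{5}$ or $\PP^{6}$. Then $X$ satisfies
the Rost nilpotence principle for Chow groups with integral coefficients and for algebraic
cobordism. If $\dim X\leq 3$ it does so also for Chow groups with coefficients in $\Z/m$, for
every $m\geq 1$.
}

\begin{proof}
An integral correspondence which vanishes over an extension of $k$ is homologically trivial and
torsion, so it is nilpotent by Theorem~\ref{MainThm}~(i). The case of cobordism follows, because
by Vishik and Yagita~\cite[Sect.\ 2]{ViYa07} a cobordism correspondence of degree zero is
nilpotent if its image in $\End(X)$ is zero.

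\smallbreak

Let $\dim X\leq 3$ and assume that $\alpha\in\End(X)$ vanishes modulo $m$ over an extension of $k$.
Then $\alpha$ is homologically trivial modulo each prime $p$ dividing $m$. By
Theorem~\ref{MainThm}~(iii) the power $\alpha^{235}$ is divisible by each such $p$, and so a higher
power is divisible by $m$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{TorsionCor}
{\bf Corollary.}
{\it
Let $X$ be a smooth cubic hypersurface or a smooth intersection of two quadrics, with
$2\leq\dim X\leq 4$. Then every torsion element of $\End(X)$ is nilpotent. In particular no nonzero
direct summand of the integral Chow motive of $X$ vanishes with rational coefficients.
}

\begin{proof}
The $p$-adic cohomology of $\overline{X}$, and hence that of $\overline{X}\times\overline{X}$, is
torsion free for all $p$. So torsion correspondences are homologically trivial, and
Theorem~\ref{MainThm}~(i) applies.
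\end{proof}
\end{emptythm}

\begin{emptythm}
\label{LimitsRem}
{\bf Limits of the method.}
Theorem~\ref{MainThm}~(ii) does not extend to all rationally connected threefolds.
Ottem~\cite[Prop.\ 3.1]{Ot26} has found a desingularized nodal quartic double solid which carries
a nonzero homologically trivial projector. So some geometric input such as
Theorem~\ref{SecantThm} is needed.

\smallbreak

For a cubic or an intersection of two quadrics of dimension $n\geq 5$ our results show that a
correspondence which vanishes over a field extension acts nilpotently on $\CH^{i}(X_{L})$ for
$i\leq 3$ and for $i=n$. They give no information for $4\leq i\leq n-1$. For a fivefold only the
one-cycles are missing. We have also not proved the principle for fourfolds with finite
coefficients, since the proof of Lemma~\ref{SmallCodimLem}~(ii) reaches only the torsion subgroup
of $\CH^{2}$.
\end{emptythm}

\bigbreak

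\end{document}
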